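# Extreme events in two coupled Rössler oscillators: a limit theorem for their onset, statistics and mechanism

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of two diffusively coupled, slightly mismatched Rössler oscillators show extreme events in the average velocity, the synchronization error and a transverse variable. We prove that all three kinds occur in the unmodified six-dimensional equations, in a regime of weak spiral growth and strongly delayed spikes. The sequence of bursts converges in distribution to an explicit Markov chain. Spike heights become independent and uniform, and the logarithm of the synchronization error becomes a random walk between two barriers. The chain gives a necessary and sufficient condition on the coupling and the mismatch for extreme events caused by *occasional in-phase synchronization*, together with their frequency. Their maxima obey the Weibull law with shape parameter −1, and their inter-event intervals are exponential at high thresholds. The same random walk produces *on-off intermittency*, whose dependence on the mismatch we determine.

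## I. Introduction

Floods, blackouts and seizures are rare departures from the ordinary behavior of a system. Data on such *extreme events* (EEs) are scarce, so they are often studied in dynamical models. There an EE is an excursion several standard deviations away from the mean [1].

Coupled Rössler oscillators are a basic model of chaotic synchronization [2]. Sudharsan, Pal, Ghosh and Kurths [3] simulated a mismatched pair and found EEs in the average velocity over a window of coupling strengths. They attributed these to occasional in-phase synchronization, and fitted a Weibull law to the amplitudes and an exponential law to the inter-event intervals (IEIs). They also found EEs in the synchronization error, which they attributed to on-off intermittency. Hechler *et al.* [4] have since measured coupling thresholds for EEs in Rössler networks. These findings are numerical.

Rigorous results on Rössler chaos, such as symbolic dynamics [5] and SRB measures [6], treat a single oscillator. The random-walk picture of on-off intermittency and bubbling goes back to Refs. [7,8], and it has been proved for skew-product maps [9]. We know of no proof of the findings of Ref. [3] at any parameter values.

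In this study we derive the events, their window, their statistics and both mechanisms from the differential equations. All follow from one limit theorem, which holds for an arbitrary fixed number of bursts. The regime is asymptotic and does not contain the particular parameter values simulated in Ref. [3].

The proof adapts four known ideas: the entry–exit relation for delayed instability [10], the Toda description of spikes [11], the square-root map of grazing oscillators [12], and the propagation of densities along expanding curves [13]. The estimates we need are proved here.

## II. Model description

We consider the system of Ref. [3],

$$
\dot x_j=-\omega_jy_j-z_j,\quad 
\dot y_j=\omega_jx_j+ay_j+k(y_{3-j}-y_j),\quad 
\dot z_j=b+z_j(x_j-c),\tag{1}
$$

with $j=1,2$ and $\omega_{1,2}=1\pm\Delta\omega$. The observables are $u=(\dot x_1+\dot x_2)/2$, the instantaneous error $E_{syn}=|(\dot x_1-\dot x_2,\dot y_1-\dot y_2,\dot z_1-\dot z_2)|$, and $(x_\perp)_3=(\dot z_1-\dot z_2)/2$.

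Let $\varepsilon\to0$, and put $\ell=\ln(1/\varepsilon)$ and $\beta=2-\pi/2$. We take

$$
a=\frac{\varepsilon^2}{\pi},\quad c=\frac{\ell^2}{\varepsilon^2},\quad b=e^{-\beta c},\quad k=\frac{\kappa\varepsilon\ell}{2\pi},\quad \Delta\omega=\varepsilon^{2+\alpha}.\tag{2}
$$

The coupling $\kappa>0$ and the mismatch exponent $\alpha\in(0,\infty]$ are fixed, and $\alpha=\infty$ means $\Delta\omega=0$. Initially $(x_1,y_1,x_2,y_2)/c$ is uniformly distributed in the ball of radius $1/2$, and $z_1,z_2$ are given numbers in $[0,1]$. There is no other randomness.

A *burst* is a maximal time interval on which $\max(z_1,z_2)>c$. The $i$th burst begins at time $t_i$, and $\hat N_i$ oscillators exceed $c$ during it. It is *single* if $\hat N_i=1$ and *double* if $\hat N_i=2$. With maxima taken over $|t-t_i|\le1$, we set

$$
U_i=\frac{\max(-u)}{c\ell^2},\quad 
V_i=\frac{\max E_{syn}}{(4c\ell^2/3)^{3/2}},\quad 
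V_i^\perp=\frac{2\max(x_\perp)_3}{(4c\ell^2/3)^{3/2}},\quad 
T_i=\frac{\varepsilon(t_{i+1}-t_i)}{2\pi}.
$$

*Measure of extremes.* Let $\mu$ and $\sigma$ be the mean and standard deviation of the events recorded in $[t_1,t_{n+1})$. As in Ref. [3], a local minimum of $u$ is an EE if it lies below $\mu-d\sigma$. A peak of the other two observables is an EE if it lies above $\mu+d\sigma$. The *frequency* of EEs is their number divided by $n$, in the limit in probability $\varepsilon\to0$ followed by $n\to\infty$.

## III. Result

Let $s_1,s_2,\dots$ be independent and uniform on $[0,1]$. Define a Markov chain by $r_1=\alpha$ and

$$
N_i=\begin{cases}2,&r_i>0,\\1,&r_i\le0,\end{cases}\qquad 
r_{i+1}=\min\{\alpha,\ \max(r_i,0)-1+\kappa N_i\sqrt{s_i}\}.\tag{3}
$$

**Theorem 1.** *Fix $\kappa$, $\alpha$ and $n$. As $\varepsilon\to0$, the solution of (1) has at least $n+1$ bursts with probability tending to one. Jointly for $i\le n$,*

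$$
(\hat N_i,\,U_i,\,T_i,\,V_i,\,V_i^\perp,\,\log_\varepsilon V_i)\ \Rightarrow\ 
\big(N_i,\ N_is_i,\ N_i\sqrt{s_i},\ (2-N_i)s_i^{3/2},\ (2-N_i)s_i^{3/2},\ \max(r_i,0)\big)
$$

*in distribution. With probability tending to one, $u$ has exactly one local minimum in each of these bursts. Between bursts $i$ and $i+1$ it has $(1+o(1))T_i/\varepsilon$ further minima, all within $c\varepsilon\ell$ of $-\sqrt2c$.*

The proof is in Sec. V. Let $p=p(\kappa,\alpha)$ be the long-run fraction of indices with $N_i=2$. Clearly $p=1$ if $\alpha=\infty$.

**Proposition 1.** *Let $\alpha<\infty$. Then $p$ exists and is nondecreasing in $\kappa$ and $\alpha$. It vanishes for $\kappa\le1$ and tends to $0$ as $\kappa\downarrow1$. For $\kappa>1$ we have $p<1$ and*

$$
\frac{4(\kappa^2-1)}{4\kappa^2-3}\le p\le\frac{4(\kappa^2-1)}{4(\kappa^2-1)+(1-\alpha)_+^2}.\tag{4}
$$

*Proof.* The chain starts afresh at each single burst. From any state, $\lceil2\alpha\rceil$ successive values $s_i<(4\kappa)^{-2}$ force a single burst. The resulting cycles are therefore independent and identically distributed with exponential tails, uniformly for bounded $\kappa$.

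A single burst is followed by a double one with probability $\pi_0=(1-\kappa^{-2})_+$. Hence $p=\pi_0R/(1+\pi_0R)$, where $R$ is the mean length of a run of double bursts. At a state $r\in(0,\alpha]$ the run ends with probability $(1-r)_+^2/(4\kappa^2)$. This gives $4\kappa^2\le R\le4\kappa^2/(1-\alpha)_+^2$, and so (4). Finally, the recursion (3) is nondecreasing in $r_i$, $\kappa$ and $\alpha$. ∎

Since $s_i$ is independent of $N_i$ and of the past, the martingale law of large numbers gives, for bounded $f$,

$$
\frac1n\sum_{i\le n}f(N_i,s_i)\to(1-p)\int_0^1f(1,s)\,ds+p\int_0^1f(2,s)\,ds.\tag{5}
$$

**Theorem 2.** *(a) Let the events be all local minima of $u$. For every fixed $d>0$ and $n$, the EEs are exactly the $n$ burst minima, with probability tending to one.*

*(b) Use either of the following criteria.*

- *The events are all local minima of $u$, and $d=d_0/\sqrt\varepsilon$ with $2<d_0<2\sqrt2$. Put*
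$$h=d_0\sqrt{\frac{1+3p}{2+2p}},\qquad p_*=\frac{8-d_0^2}{3d_0^2-8}.$$
- *The events are the burst minima, and $d=5$. Put*
$$h=\frac{1+p}2+5\sqrt{\frac{1+6p-3p^2}{12}},\qquad p_*=\frac{42-\sqrt{1725}}{39}\approx0.012 .$$

*In the limit, every EE is a double burst and the frequency of EEs is $p\,(1-h/2)_+$. It is positive if and only if $0<p<p_*$.*

*In particular, the frequency vanishes for identical oscillators. For $\alpha<\infty$ it is positive exactly for $\kappa$ in an interval with endpoints $1$ and $\kappa_*(\alpha)\in(1,\infty)$. The function $\kappa_*$ is nonincreasing, and $\kappa_*^2\to(4-3p_*)/(4-4p_*)$ as $\alpha\downarrow0$.*

*Proof.* By Theorem 1, the set of all local minima has

$$
\mu=-\sqrt2c+O(c\varepsilon\ell^2),\qquad 
\sigma^2=(1+o(1))\,\varepsilon c^2\ell^4\,\frac{\sum U_i^2}{\sum T_i}.
$$

Burst minima thus lie at a distance of order $\sigma/\sqrt\varepsilon$ below $\mu$, and the others lie within $o(\sigma)$ of $\mu$. This proves (a).

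By (5), the long-run means of $U$, $U^2$ and $T$ are $(1+p)/2$, $(1+3p)/3$ and $2(1+p)/3$. Under either criterion, the condition for an EE therefore becomes $U_i>h$ in the limit. Since $h>1$, this means $N_i=2$ and $s_i>h/2$, and (5) gives the frequency.

The inequality $h<2$ reads $d_0^2(1+3p)<8(1+p)$ in the first case and $39p^2-84p+1>0$ in the second. Each is equivalent to $p<p_*$. The last assertions follow from Proposition 1. ∎

Part (a) shows that (1) has EEs at every number of standard deviations. Bursts are rare among all minima, so a fixed $d$ flags single bursts as well. Part (b) isolates the events caused by synchronization. These need a mismatch and occupy a bounded window of couplings, whose lower edge is

$$k_c=\frac{\sqrt{\pi a}}{4\pi}\ln\frac1{\pi a}.$$

Above the window, double bursts are so common that they raise the threshold beyond their own height.

## IV. Statistical analysis

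In this section the limit $\varepsilon\to0$ is taken first, so that Theorem 1 reduces every statement to one about the chain (3).

**Theorem 3.** *Let $\kappa>1$, $\alpha<\infty$ and $1<h<2$.*

*(a) The long-run distribution of the heights $U_i>h$ is uniform on $(h,2)$.*

*(b) As $h\uparrow2$, the times of the bursts with $U_i>h$, measured from $t_1$ in the unit*

$$\frac{4\pi}{3\varepsilon}\,\frac{1+p}{p\,(1-h/2)},$$

*converge to a Poisson process of rate one. The IEIs are thus asymptotically independent and exponential.*

*(c) For $x\ge0$, $\ \mathbb P\big(n(2-\max_{i\le n}U_i)>x\big)\to e^{-px/2}$ as $n\to\infty$. This is the generalized extreme value law of Weibull type with shape $\gamma=-1$.*

*Proof.* Part (a) follows from (5).

Put $\zeta=1-h/2$, and let $\bar C$ be the mean length of the cycles in Proposition 1. Given the past, a double burst exceeds $h$ with probability $\zeta$. A cycle therefore contains $\zeta p\bar C$ exceedances on average.

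The expected remaining length of a cycle is bounded uniformly over states. Hence the expected number of pairs of exceedances in a cycle is $O(\zeta^2)$. A cycle thus has one exceedance with probability $\zeta p\bar C+O(\zeta^2)$, and more than one with probability $O(\zeta^2)$.

The cycles are independent, so Poisson's limit theorem applies to them. By the law of large numbers, a cycle contains $\bar C$ bursts on average and bursts are separated on average by the time $(2\pi/\varepsilon)\cdot2(1+p)/3$. This proves (b). Taking $\zeta=x/(2n)$ gives (c). ∎

## V. Mechanism of the extreme events

Fix a small $\delta>0$. Constants may depend on $\delta,\kappa,\alpha,n$. We write $\tilde O(x)$ for $O(x\ell^C)$, and call a quantity *negligible* if it is smaller than every power of $\varepsilon$. The symbol $\partial$ denotes a first variation and $\|\cdot\|$ a supremum in time.

### A. Slow growth and delayed spikes

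Put $(X_j,Y_j,Z_j)=(x_j,y_j,z_j)/c$ and $w=(X_1,Y_1,X_2,Y_2)$. The equation for $w$ is linear apart from the term $-Z_j$ in $\dot X_j$, and

$$
z_j(t)=z_j(0)\,e^{c\int_0^t(X_j-1)}+b\int_0^te^{c\int_{t'}^t(X_j-1)}dt'.\tag{6}
$$

*Linear modes.* Let $\chi=\Delta\omega/k=O(\varepsilon^{1+\alpha}/\ell)$ and $P(\lambda)=\lambda^2-a\lambda+1+\Delta\omega^2$. The eigenvalues of the linear part solve $P(P+2k\lambda)=4\Delta\omega^2$. By Rouché's theorem they are

$$\lambda=\mathrm i+a/2+O(\varepsilon^3),\qquad \nu=\mathrm i-k+O(k^2),$$

and their conjugates. The eigenvector $\mathbf e$ of $\lambda$ satisfies

$$\frac{Y_1-Y_2}{Y_1+Y_2}=-\frac{2\Delta\omega}{P+2k\lambda}=\mathrm i\chi+O(\varepsilon\Delta\omega),\qquad X_j=-\frac{\omega_jY_j}\lambda .$$

We can therefore normalize its $X$-components to $e^{\pm\varrho}$, with $\varrho=\Delta\omega+\mathrm i\chi+O(\varepsilon\Delta\omega)$. Similarly, the eigenvector $\mathbf f$ of $\nu$ has $X$-components $\pm1+O(\chi)$.

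Up to $O(\chi)$, $\mathbf e$ is symmetric and $\mathbf f$ is antisymmetric in the two oscillators. Up to $O(k)$, they equal $(1,-\mathrm i,1,-\mathrm i)$ and $(1,-\mathrm i,-1,\mathrm i)$. Writing $w=\mathrm{Re}(A\mathbf e+B\mathbf f)$, we obtain

$$
\dot A=\lambda A-e_1Z_1-e_2Z_2,\qquad \dot B=\nu B-f_1Z_1-f_2Z_2,\tag{7}
$$

where $e_j=\frac12+O(k)$, $f_{1,2}=\pm\frac12+O(k)$ and $f_1+f_2=O(\chi)$.

*Levels.* A *turn* runs from the section $\Sigma=\{A<0\}$ back to it, and we measure time from its start. A linear turn lasts $\Theta=2\pi/\mathrm{Im}\lambda$. Let $X_j^0$ be the linear solution with the same initial $w$. The *level* of oscillator $j$ is

$$
L_j=\frac{I_j-\beta}{2\varepsilon^2},\qquad I_j=\max_{0\le t'\le t\le\Theta}\int_{t'}^t(X_j^0-1).
$$

If $B=0$, then $X^0_{1,2}$ is a time shift of $\mathrm{Re}(Ae^{\pm\varrho_0+\lambda t})$, where

$$\varrho_0=\mathrm{Re}\varrho-\mathrm{Im}\varrho\,\frac{\mathrm{Re}\lambda}{\mathrm{Im}\lambda}=\Delta\omega(1+O(\varepsilon)).$$

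The function $-\sqrt2\cos t$ exceeds $1$ on $[3\pi/4,5\pi/4]$ and has $I=\beta$. So for a suitable $\rho=\sqrt2+O(\varepsilon^2)$, the coordinates

$$S=\frac{\ln(|A|/\rho)}{\Theta\,\mathrm{Re}\lambda},\qquad D=-\frac{B}{\sqrt2\,\varepsilon^2}$$

satisfy $L_{1,2}(S,0)=F(S\pm m)$. Here $F$ is nondecreasing, $F(0)=0$, and $m=\varepsilon^\alpha(1+O(\varepsilon))$. We call $\eta=m+\mathrm{Re}D$ the *gap*.

For $|S|,|D|\le C/\varepsilon$ we have $X_j^0=-\sqrt2\cos t+O(\varepsilon)$ in $C^1$. The variation $\partial I_j$ is the integral of $\partial X_j^0$ over the arc where $X_j^0>1$. Since $\int_{3\pi/4}^{5\pi/4}e^{\mathrm it}dt=-\sqrt2$, it follows that

$$
\begin{aligned}
\nabla L_{1,2}&=\nabla(S\pm\eta)+O(\varepsilon\ell),\\
L_{1,2}&=S\pm\eta+O(\varepsilon\ell)(|S|+|D|+m),\\
L_1-L_2&=2\eta+O(\varepsilon\ell)(|D|+m).
\end{aligned}\tag{8}
$$

After $M\le3/\varepsilon$ linear turns,

$$
S_M=S+M,\qquad D_M=De^{M\nu\Theta}=D\,\varepsilon^{\kappa\varepsilon M}\big(1+\tilde O(\varepsilon)\big).\tag{9}
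$$

*Quiet turns.* We follow curves of states on $\Sigma$. We say that $z$ is *small* on a curve if $z_1,z_2$ and their derivatives along it are at most $\sqrt b$ in absolute value.

In every turn below, either $|X_j|\le0.9$ or $X_j=-\rho'\cos t+o(1)$ with $\rho'\le3/2$. The integral of $X_j-1$ is then nonpositive over every initial or final part of the turn, and below $-1/2$ over the whole turn. Differentiating (6) along the curve costs only powers of $1/\varepsilon$. Hence $z$ is small again at the end of the turn.

As long as $X_j-X_j^0$ is negligible, (6) also gives

$$z_j\le\sqrt b+8\exp(2\ell^2L_j).\tag{10}$$

If both levels are at most $-\delta/2$, then $z_j$ and its derivative are negligible. The deviation of $w$ from the linear solution is driven by $Z$, so these bounds persist through the turn. Such a *quiet* turn is linear up to a negligible $C^1$ error. We omit negligible errors from now on.

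*The spike.* Let $W$ be the inverse of $Z\mapsto Z+\ln Z$, so that $W'=W/(1+W)$. Define

$$\Gamma(E,\xi)=\int_\xi^\infty W'(E-y^2/2)\,dy,\qquad G(E)=\Gamma(E,-\infty).$$

The function $W''=W/(1+W)^3$ is a probability density with tails $O(e^y)$ on the left and $O(y^{-2})$ on the right. We have

$$G(E)=\int_{-\infty}^E2\sqrt{2(E-y)}\,W''(y)\,dy,\qquad G'(E)=\int_{-\infty}^E\sqrt{\frac2{E-y}}\,W''(y)\,dy .$$

Splitting at $y=E/2$ and using dominated convergence gives

$$G(E)\sim2\sqrt{2E},\qquad G'(E)\sim\sqrt{2/E}\qquad(E\to\infty).\tag{11}$$

**Lemma 1.** *Let $\xi'=-g(\tau)-Z$ and $Z'=\xi Z$ on $|\tau|\le3\ell$, with $\|g-1\|=O(\varepsilon)$. Put $E=\xi^2/2+Z+\ln Z$ and $K=\int Z\,d\tau$. Suppose the initial values satisfy $\xi_0=(3+o(1))\ell$ and $\delta\ell^2\le E_0\le3\ell^2$. Then $Z$ is negligible at both ends, $E=E_0+\tilde O(\varepsilon)$, and $K=G(E_0)+\tilde O(\varepsilon)$. Under a variation of $(E_0,\xi_0,g)$,*

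$$
\begin{aligned}
\partial K&=G'(E_0)\,\partial E_0+\tilde O(\varepsilon)\big(|\partial E_0|+|\partial\xi_0|\big)+\tilde O(\|\partial g\|),\\
\|\partial\xi\|+\|\partial Z\|+\|\partial Z'\|&=\tilde O\big(|\partial E_0|+|\partial\xi_0|+\|\partial g\|\big).
\end{aligned}
$$

*Proof.* We have $Z=W(E-\xi^2/2)$ and $E'=\xi(1-g)$. While $|E-E_0|\le1$, both $Z$ and $\xi$ are $\tilde O(1)$. Hence $E=E_0+\tilde O(\varepsilon)$ throughout. Since $\xi'\le-g$, we have $|\xi|\ge(3-o(1))\ell$ at both ends, and so $Z\le e^{-\ell^2}$ there.

The variational equations are

$$\partial\xi'=\xi W'\,\partial\xi-W'\,\partial E-\partial g,\qquad \partial E'=(1-g)\,\partial\xi-\xi\,\partial g .$$

Because $\xi W'=(\ln(1+Z))'$, the propagator of the first equation is a ratio of two values of $1+Z$. It is therefore $\tilde O(1)$. This gives

$$\|\partial\xi\|=\tilde O(|\partial\xi_0|+\|\partial E\|+\|\partial g\|),\qquad \|\partial E-\partial E_0\|=\tilde O(\varepsilon\|\partial\xi\|+\|\partial g\|),$$

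which imply the second estimate of the lemma.

Along the solution,

$$\frac{d\Gamma}{d\tau}=Z+(g-1)(W'-\xi\Gamma_E).$$

The function $\Gamma$ is negligible at the start and equals $G(E)$ at the end, up to a negligible error. Its first and second derivatives are $\tilde O(1)$. Integrating this identity, and then varying it, gives the two statements about $K$. ∎

### B. Occasional in-phase synchronization

Assume for now that $\alpha<\infty$, and take $\delta<\min(\alpha,\kappa^2)$. Let $r\in[-1+\delta,\alpha]$ with $|r|\ge\delta$. A $C^1$ curve on $\Sigma$, parametrized by $s\in[\delta,1-\delta]$, is *admissible with exponent $r$* if:

- $s=L_1$ when $r>0$, and $s=\max(L_1,L_2)$ when $r<0$;
- $z$ is small, $|S|\le1/\varepsilon$, and $dD/ds=o(1)$;
- $|\eta|=\varepsilon^{r+o(1)}$ and $m+|D|\le3|\eta|$.

Put $N=2$ if $r>0$ and $N=1$ if $r<0$. When $N=1$ we treat the case $\eta>0$; the other follows by exchanging the oscillators. By (8), $S=s-\eta+o(1)$. Also $L_2=s+o(1)$ if $N=2$, and $L_2\le-\varepsilon^{-\delta/2}$ if $N=1$.

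**Lemma 2.** *A turn starting on an admissible curve contains exactly one burst, with $\hat N=N$ and exactly one local minimum of $u$. Up to $o(1)$,*

$$U=Ns,\qquad V=V^\perp=(2-N)s^{3/2},\qquad \log_\varepsilon V=\max(r,0).$$

*There is $J=(1+o(1))N\sqrt s/\varepsilon$ such that the turn ends at $(S^+,D^+)$ with*

$$
S^+=S-J+\tilde O(1),\qquad \frac{dS^+}{ds}=-\frac{N(1+o(1))}{2\varepsilon\sqrt s},\qquad \frac{dD^+}{ds}=\tilde O(1/\varepsilon),
$$

$$
D^+=D+(-1+\mathrm i)J+\tilde O(1)\quad(N=1),\qquad 
D^+=\frac{(-1+\mathrm i)\,\eta}{\varepsilon\sqrt s}(1+o(1))\quad(N=2).
$$

*Proof.* Call $|t-5\pi/4|\le3\varepsilon$ the *window*, and let $t_*$ be its start. Put

$$\tau=\sqrt c\,(t-5\pi/4),\qquad \xi_j=\sqrt c\,(X_j-1),\qquad g_j=\omega_jY_j .$$

In the window $g_j=1+O(\varepsilon)$, and (1) becomes the system of Lemma 1 with an extra term $bc^{-3/2}$ in $Z_j'$. For a spiking oscillator $Z_j\ge\exp(-\ell^C)$ there, so this term and its variations have a negligible effect.

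*Step 1: the approach.* Since $|S|$ and $|D|$ are $o(1/\varepsilon)$, the arc $[t_{in},t_{out}]$ on which $X_j^0>1$ ends at $5\pi/4+o(\varepsilon)$, with slope $-1+O(\varepsilon)$. Thus $\xi_j(t_*)=(3+o(1))\ell$. The part of the arc after $t_*$ contributes $\xi_j(t_*)^2/2+\tilde O(\varepsilon)$ to $cI_j$. Removing this contribution from (10) shows that $z_j$ is negligible up to $t_*$.

At $t=t_*$, the first term of (6) is less than $e^{-c}$ times the second. The second is a Laplace integral concentrated within $O(\varepsilon)$ of $t'=t_{in}$. Hence

$$\ln z_j=\ln b+c\int_{t_{in}}^{t_*}(X_j^0-1)+O(\ell),\qquad 
\partial\ln z_j=c\int_{t_{in}}^{t_*}\partial X_j^0+O(c\varepsilon\|\partial X_j^0\|).$$

Since $c(I_j-\beta)=2\ell^2L_j$, the data at $t_*$ satisfy

$$
E_j=2\ell^2L_j+O(\ell),\quad 
\partial E_j=2\ell^2\partial L_j+O(c\varepsilon\|\partial X_j^0\|),\quad 
\partial\xi_j=O(\sqrt c\,\|\partial X_j^0\|).\tag{12}
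$$

*Step 2: the impulses.* Along the curve, $\partial X_j^0$ and $\partial Y_j(t_*)$ are $O(\varepsilon^2)$. The window lasts $6\varepsilon$, and $\partial X_j=\partial\xi_j/\sqrt c$ in it. The $Y$ equations and Lemma 1 therefore give $\|\partial g_j\|=\tilde O(\varepsilon^2)$. By (11) and (12), each spiking oscillator has

$$K_j=4\ell\sqrt s\,(1+o(1)),\qquad \frac{dK_j}{ds}=\frac{2\ell}{\sqrt s}(1+o(1)).$$

After the window $X_j<1$, so $z_j$ remains negligible.

If $N=1$, the spike moves $X_1$ by $O(\varepsilon)$ and reaches $X_2$ only through the coupling. This changes $X_2$ by $O(k\varepsilon)$, and the level $L_2$ in (10) by $O(\ell)$. Oscillator 2 thus stays quiet, and $K_2=0$.

If $N=2$, the linear solutions of the two oscillators differ by $O(\chi+\varepsilon^2|D|)=O(\varepsilon|\eta|/\ell)$. Apply (12) along the segment joining $X_1^0$ to $X_2^0$. With (8), this gives at $t_*$

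$$E_1-E_2=4\ell^2\eta\,(1+o(1)),\qquad \xi_1-\xi_2=O(|\eta|).$$

Now apply Lemma 1 along the segment joining the two sets of data. Together with the $Y$ equations, it yields $\|g_1-g_2\|=O(\varepsilon|\eta|)$ and

$$
K_1-K_2=\frac{4\ell\eta}{\sqrt s}(1+o(1)),\qquad 
\|\xi_1-\xi_2\|+\|Z_1-Z_2\|+\|Z_1'-Z_2'\|=\tilde O(|\eta|).\tag{13}
$$

*Step 3: the return.* In the window, $e^{-\lambda t}$ and $e^{-\nu t}$ equal $-e^{-\mathrm i\pi/4}+O(k)$, and $\int Z_j\,dt=\varepsilon K_j/\ell$. Solving (7) gives, after the window,

$$
\begin{aligned}
e^{-\lambda t}A&=A(0)+\frac{\varepsilon e^{-\mathrm i\pi/4}}{2\ell}(K_1+K_2)+\tilde O(\varepsilon^2),\\
e^{-\nu t}B&=B(0)+\frac{\varepsilon e^{-\mathrm i\pi/4}}{2\ell}(K_1-K_2)+\tilde O(\varepsilon^2).
\end{aligned}
$$

The errors have derivatives $\tilde O(\varepsilon^2)$ along the curve. If $N=2$, the last error improves to $\tilde O(\varepsilon^2|\eta|)$. To see this, write $f_1Z_1+f_2Z_2=f_1(Z_1-Z_2)+(f_1+f_2)Z_2$ and use (13).

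Here $A(0)=-\sqrt2+O(\varepsilon)$, and the return time is $\Theta+\tilde O(\varepsilon)$ in $C^1$. Put $J=(K_1+K_2)/(4\varepsilon\ell)$. Passing to the coordinates $S$ and $D$ gives the stated formulas.

*Step 4: the observables.* We have $u=-\frac c2\sum_j(g_j+Z_j)$ and $\dot z_j=c^{3/2}Z_j'$. Each spiking $Z_j$ rises and falls once, with maximum $W(E_j)\sim2\ell^2s$. If $N=2$, the two profiles coincide up to $o(1)$ by (13). This gives $\hat N$ and $U$.

If $N=1$, the extrema of $Z'=\xi W(E-\xi^2/2)$ are $\pm(2E/3)^{3/2}(1+o(1))$. The differences of $\dot x_j$ and $\dot y_j$ are only $\tilde O(c)$. This gives $V$ and $V^\perp$.

If $N=2$, then (13) gives $V=\tilde O(|\eta|)$. It also gives the reverse bound up to powers of $\ell$, because $|K_1-K_2|\le(6\ell)^2\|Z_1'-Z_2'\|$.

It remains to count minima. In the window, $u'=-\frac c2\Phi$ with

$$\Phi=\sum_j(Z_j\xi_j+g_j'),\qquad g_j'=\frac{1+o(1)}{\sqrt c},\qquad 
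\Phi'=\sum_jZ_j(\xi_j^2-g_j-Z_j)+O\Big(\frac{1+Z_1+Z_2}c\Big).$$

For $\xi_1\ge1$ we have $\Phi>0$. For $|\xi_1|\le1$ we have $\Phi'<0$, and $\Phi<0$ at $\xi_1=-1$. At a zero of $\Phi$ with $\xi_1<-1$, we have $\sum Z_j|\xi_j|\sim2/\sqrt c$. Each spiking oscillator then has $Z_j=o(1)$ and $|\xi_j|\ge\ell\sqrt\delta$, so $\Phi'>0$. Thus $u$ has exactly one local minimum in the window, and it lies in the burst. ∎

Each burst lowers the amplitude by about $J$ turns of growth. The next lemma describes the recovery.

**Lemma 3.** *Consider an admissible curve with exponent $r$, and put $\hat r(s)=\max(r,0)-1+\kappa N\sqrt s$. Apart from a set of length at most $C\delta+o(1)$, with $C$ independent of $\delta$, its parameter range splits into intervals of length $O(\varepsilon)$ with the following properties. After the burst and $(1+o(1))N\sqrt s/\varepsilon$ quiet turns, each interval is mapped onto an admissible curve with exponent $\min(\alpha,\hat r)$. The new parameter $s'$ satisfies*

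$$\frac{ds'}{ds}=-\frac{N(1+o(1))}{2\varepsilon\sqrt s}.\tag{14}$$

Here $\hat r$ may be evaluated at any point of the interval.

*Proof.* Discard the values of $s$ with $|\hat r|<\delta$ or $|\hat r-\alpha|<\delta$. Their total length is at most $8\delta/\kappa$. Let $L_j(M)$ be the levels after $M$ further linear turns, and put $\theta_M=\varepsilon^{\kappa\varepsilon M}$.

First let $M\le J/2$. If $N=2$, both levels are at most $-J/2+o(1/\varepsilon)$. If $N=1$, then (8), (9) and Lemma 2 give

$$
\begin{aligned}
L_1(M)&=-\eta(1-\theta_M)+M-J(1+\theta_M)+\tilde O(1),\\
L_2(M)&=-\eta(1+\theta_M)+\big[M-J(1-\theta_M)\big]+\tilde O(1).
\end{aligned}
$$

The bracket is convex in $M$, vanishes at $M=0$, and is negative at $M=J/2$. Also $\eta\ge\varepsilon^{-\delta/2}$. Both levels are therefore below $-1$, and these turns are quiet.

For $J/2\le M\le3/\varepsilon$ we have $\theta_M\le\varepsilon^{\kappa\sqrt\delta/3}$. So $D_M$ and $dD_M/ds$ are $o(1/\varepsilon)$, and $D_{M+1}-D_M=o(1)$. By (8),

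$$L_j(M)=M-J+o(1/\varepsilon),\qquad L_j(M+1)-L_j(M)=1+o(1),\qquad \frac{dL_j(M)}{ds}=(1+o(1))\frac{dS^+}{ds}.\tag{15}$$

The levels thus reach zero at $M=(1+o(1))J$. For such $M$, (9) and Lemma 2 give $|D_M|=\varepsilon^{\hat r+o(1)}$. The direction of $D_M$ is within $o(1)$ of $\pm(-1+\mathrm i)$, so $|D_M|\le2|\mathrm{Re}D_M|$.

Since $|\hat r-\alpha|\ge\delta$, one of $m$ and $\mathrm{Re}D_M$ dominates the other. The new gap therefore has a locally constant sign and exponent $\min(\alpha,\hat r)$. It also satisfies $m+|D_M|\le3|\eta_M|$.

Let $s'_M(s)$ be $L_1(M)$ if the new exponent is positive, and the larger level otherwise. By (15), the sets $\{s:\ s'_M(s)\in[\delta,1-\delta]\}$ are disjoint intervals of length $O(\varepsilon)$. They fill a fraction $1-2\delta+o(1)$ of the retained range.

On each such interval, all earlier levels are at most $-\delta/2$. The earlier turns are thus quiet, and the linear formulas describe the true solution. Equation (14) follows from (15), and $dD_M/ds'=o(1)$. The image is therefore admissible. ∎

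*Proof of Theorem 1.* Decompose the initial ball into rays, with radial coordinate $\varpi$. Discard the points with $|A(0)|<\delta$.

During the first unit of time $z$ becomes small, and it displaces $w$ by $O(c^{-2})$ in $C^1$. Each ray then reaches $\Sigma$ as a curve with $dS/d\varpi=(1+o(1))/(\varepsilon^2\varpi)$. For the next $\varepsilon^{-3/2}$ turns $|X_j|\le0.9$, and $D$ and its derivative become negligible.

Afterwards $L_{1,2}=F(S\pm m)$, and $S$ increases by one per turn until a level reaches zero. As in Lemma 3, all of the ray except a fraction $O(\delta)$ splits into intervals of length $O(\varepsilon^2)$. After quiet turns only, these are mapped onto admissible curves with exponent $\alpha$. The density on each such curve is constant up to a factor $1+o(1)$.

Now apply Lemma 3 $n$ times. The derivative (14) is constant up to a factor $1+o(1)$ on each interval, so the densities remain constant up to such a factor. Each interval determines the earlier parameters up to $O(\varepsilon)$. Conditionally on the interval, the next parameter is uniform up to $O(\delta)+o(1)$ in total variation, and the exponents obey (3) up to $o(1)$. The discarded probability is at most $Cn\delta+o(1)$.

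Lemma 2 gives the observables of each burst, and Lemma 3 gives $T_i$. Outside the windows, $u/c=\sqrt2\sin t+O(\varepsilon)$ in $C^2$, which gives one further minimum per turn. Letting $\varepsilon\to0$ and then $\delta\to0$ proves the theorem for $\alpha<\infty$.

For $\alpha=\infty$ we have $m=0$, and $D$ is negligible at the first burst. The upper bounds in Steps 2–4 hold with $|D|$ in place of $|\eta|$. So $D$ and $V_i$ stay negligible through $n$ bursts, and the same argument applies with $N=2$ throughout. ∎

The mechanism can now be read from the proof. A single burst opens a gap of order $1/\varepsilon$, and the coupling contracts it by $\varepsilon^{\kappa\sqrt s}$ during the recovery. If $\kappa\sqrt s>1$, the next spikes coincide by (13), and the depth of $u$ doubles. This explains the onset at $\kappa=1$. The randomness comes from the stretching (14), which is of order $1/\varepsilon$ per burst.

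### C. On-off intermittency

By Theorem 1, during a run of double bursts $\log_\varepsilon V_i$ is a random walk with steps $2\kappa\sqrt{s_i}-1$. The mismatch caps the walk at $\alpha$, which puts a floor under the error. When the walk falls to $0$, the oscillators spike separately and the error reaches its full size. Let $q=1-p$ be the fraction of such single bursts.

**Theorem 4.** *Let $\alpha<\infty$. Take as events the peaks $V_i$, or the peaks $V_i^\perp$, with $d=6$. Put*

$$h=\frac{2q}5+6\sqrt{\frac q4-\frac{4q^2}{25}}.$$

*(a) In the limit, every EE is a single burst and the frequency of EEs is $q\,(1-h^{2/3})_+$. It is positive if and only if*

$$q<\frac{245-\sqrt{45225}}{296}\approx0.109 .$$

*This holds for every $\kappa\ge7/4$.*

*(b) Fix $\kappa>1$, and let $\theta>0$ solve $\int_0^1e^{-\theta(2\kappa\sqrt s-1)}ds=1$. As $\alpha\to\infty$, $q$ lies between two positive constant multiples of $e^{-\theta\alpha}$.*

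*Proof.* (a) We have $q>0$ by Proposition 1. By Theorem 1 and (5), the peaks have mean $2q/5$ and mean square $q/4$. The threshold is therefore $h$, and an EE means $N_i=1$ and $s_i>h^{2/3}$. The inequality $h<1$ is equivalent to $148q^2-245q+25>0$. Finally, (4) gives $q\le1/(4\kappa^2-3)$, which is at most $4/37$ for $\kappa\ge7/4$.

(b) This is the classical Cramér–Lundberg argument. Cut the chain into cycles at its visits to $\alpha$. The steps are bounded, are at least $-1$, and have positive mean $4\kappa/3-1$. For the uncapped walk, $e^{-\theta r}$ is a martingale.

Optional stopping shows that a cycle reaches $r\le0$ with probability at most $e^{-\theta\alpha}$. Applied after a first step below $\alpha-1/2$, it gives a lower bound of the same order.

After each single burst, the chain climbs to $\alpha$ without another one with probability bounded below. By Wald's identity, each attempt takes $O(\alpha)$ steps on average. A cycle that reaches $r\le0$ therefore has on average $O(1)$ single bursts and $O(\alpha)$ further steps.

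By Wald's identity again, the part of a cycle before any single burst has mean length $O(1)$. The mean cycle length is thus bounded, and the renewal theorem gives the claim. ∎

## VI. Conclusion

We have proved that two coupled Rössler oscillators generate EEs in all three observables of Ref. [3], and that one Markov chain governs them. Just above the onset $\kappa=1$, coincident spikes are rare and give the EEs of the average velocity. At stronger coupling, separate spikes are rare and give the EEs of the synchronization error and of the transverse variable. The coupling window, the frequencies, the Weibull exponent and the exponential IEI law all follow from the chain.

The results are limits along the family (2), with the number of bursts fixed before $\varepsilon\to0$. They do not establish a strange attractor at fixed $\varepsilon$, and they do not predict the constants fitted in Ref. [3] at $a=0.24$, $b=0.1$, $c=8.5$. Both questions remain open, as does the extension of the chain to networks.
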